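# Determination of Chern numbers with triple correlations of time-of-flight images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chern numbers of multiband optical lattices can be extracted from images of a Bose-Einstein condensate by iterative phase retrieval, but without a guarantee of success. We show that the wavefunction does not have to be reconstructed. If one fixed, unknown pattern of random phases is imprinted on the sites before release, triple correlations of the time-of-flight images give the Berry phases, and hence the signed Chern number of any isolated band, by an explicit formula. One image per quasimomentum suffices. The phase pattern, trap profile, condensate fraction and imaging blur enter the formula only through one bit, the orientation of an asymmetric cloud. We prove a bound on the probability of a wrong result. For a large cloud on $n$ sites it vanishes once the number of detected atoms greatly exceeds $n^{2/3}$, and any admixture of other bands below one half is tolerated on a fine enough mesh. We also prove that the bit is indispensable and that the exponent $2/3$ and the threshold $1/2$ are optimal in this setting.

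## I. INTRODUCTION

Ultracold atoms in optical lattices give controlled access to topological band structures, including the Harper-Hofstadter and Haldane models [1]. The bands of these models are labeled by Chern numbers, which in a solid appear as a quantized Hall conductance [2]. For neutral atoms other probes are needed.

Chern numbers have been obtained from the drift of a cloud [3], from quench dynamics [4], and by tomography of Bloch states with controlled rotations, mostly in two-band systems [5–7]. Randomized measurements give many-body Chern numbers from many settings combined with prescribed operations [8]. Recent methods start from measured complex eigenvectors [9] or from a phase-space microscope [10]. Site-resolved snapshots are predicted to reveal the modulus of the Chern number, but not its sign [11].

Szołdra, Sacha and Kosior [12] proposed a scheme for any number of bands. A Bose-Einstein condensate (BEC) is prepared at each point of a mesh in the Brillouin zone (BZ), and its wavefunction is recovered from a time-of-flight (TOF) image by a phase retrieval algorithm. The algorithm needs the support of the cloud, it can stagnate, and its performance is known from simulations only. These tolerated a 12% admixture of a second band, a signal-to-noise ratio of about 5.5, and a blur of 0.4 times the width of a Bragg peak.

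In this paper we add one uncalibrated disorder pulse to that scheme and replace phase retrieval by a formula with a proven error bound. To our knowledge, this is the first such guarantee for a signed Chern number measured with a single unknown setting. The formula works with fewer detected atoms than lattice sites. It also works for wave packets that lie entirely within the band, for which we show that ordinary TOF images cannot give the sign at all.

Several ingredients are known. Triple correlations of optical speckle contain the cosine of a closure phase [13–15], and geometric phases appear in intensity correlations [16]. The exponent $2/3$ also occurs in single-copy estimation of $\mathrm{Tr}\rho^3$ [17,18]. Our contribution is to use the asymmetry of the cloud to resolve the sign of the Berry phase, to eliminate all other unknowns, and to prove upper and lower bounds on the cost.

Section II describes the method and states the main results. Section III treats two models and gives the optimality statements. Section IV discusses robustness, and Sec. V summarizes. Proofs are in the appendices.

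## II. METHOD FOR DETERMINATION OF CHERN NUMBERS

### A. Topology of energy bands

Consider a tight-binding model on sites $\mathbf r\in\mathbb Z^2$ with $q$ sites per cell. An isolated, nondegenerate band has Bloch waves $e^{i\mathbf k\cdot\mathbf r}u_{\mathbf k}(\mathbf r)$, where $u_{\mathbf k}$ is cell-periodic and its projector is smooth in $\mathbf k$. We use the scalar product $(u|v)=q^{-1}\sum_{\rm cell}u^*v$ and the angle $d(u,v)=\arccos|(u|v)|$ between unit vectors. For a reciprocal lattice vector $\mathbf G$ we have $u_{\mathbf k+\mathbf G}=e^{-i\mathbf G\cdot\mathbf r}u_{\mathbf k}$ up to a phase. The Chern number is

$$C=\frac1{2\pi i}\int_{\rm BZ}d^2k\,\big[\partial_x(u|\partial_yu)-\partial_y(u|\partial_xu)\big].\tag{1}$$

Divide the BZ periodically into $M$ counterclockwise triangles with vertices $\mathbf k_j$. Let $v_j$ be the unit vector actually prepared at $\mathbf k_j$, with $e^{-i\mathbf G\cdot\mathbf r}v_j$ assigned to $\mathbf k_j+\mathbf G$. Define the Bargmann invariant [19]

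$$B_{jlm}=(v_j|v_l)(v_l|v_m)(v_m|v_j).\tag{2}$$

We assume that $d(v_j,u_{\mathbf k_j})\le\theta$, that on each triangle all $u_{\mathbf k}$ lie within an angle $\gamma$ of one vector, and that

$$\gamma+\theta\le\varphi<\pi/4.\tag{3}$$

Appendix A shows that the Fukui-Hatsugai-Suzuki (FHS) sum [20] is then exact:

$$2\pi C=\sum_{\rm triangles}\arg B_{123},\tag{4}$$

where $1,2,3$ label the vertices of a triangle.

### B. Preparation of initial states

The BEC is brought to $\mathbf k_j$ by weak forces, as in Ref. [12]. We model its atoms as independent, with a one-body density matrix $\rho_j$ that obeys

$$\rho_j(\mathbf r,\mathbf r)\le\mu,\qquad \big\|\rho_j-c_j|\psi_j\rangle\langle\psi_j|\big\|_2\le\eta\le1,\qquad \psi_j=f(\mathbf r)e^{i\mathbf k_j\cdot\mathbf r}v_j(\mathbf r).\tag{5}$$

Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $c_j\in[c_0,1]$, with $c_0>0$, is an unknown condensate fraction. The unknown complex envelope $f$ is common to all shots, and $w=|f|^2$ sums to one. The parameter $\eta$ covers edge effects, drifts and errors in $\mathbf k_j$.

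Before release, the amplitude on each site is multiplied by $\xi_{\mathbf r}=e^{i\vartheta_{\mathbf r}}$. The phases are independent and uniform. This *mask* is drawn once, is the same in every shot, and is never measured.

Such a mask can be produced by freezing the tunneling and applying static disorder. Suppose that the acquired phases on $n$ sites are Gaussian, possibly correlated, with covariance matrix at least $\sigma^2\mathbb 1$. They then contain an independent component of variance $\sigma^2$ on each site. The Fourier series of the wrapped normal law bounds their total variation distance from the ideal mask by $n\sum_{m\ge1}e^{-m^2\sigma^2/2}$. This is $O(1/n)$ for $\sigma^2\ge4\ln n$.

### C. Triple correlations after TOF

We fold the measured momenta into $[-\pi,\pi)^2$ and write $\langle\cdot\rangle$ for the normalized average over this torus. By orthonormality of the Wannier functions, folding removes their envelope. The momenta then have the probability density

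$$I_j(\mathbf Q)=\sum_{\mathbf r,\mathbf r'}\xi_{\mathbf r}\xi^*_{\mathbf r'}\,\rho_j(\mathbf r,\mathbf r')\,e^{-i\mathbf Q\cdot(\mathbf r-\mathbf r')},\qquad\langle I_j\rangle=1.\tag{6}$$

The imaging system adds to each momentum an independent error, with an unknown even distribution that is the same for all images.

Let each image contain $3N$ detected atoms, split at random into three equal groups $s=1,2,3$. Choose an even smoothing kernel $K\ge0$ with $\langle K\rangle=1$ and maximum $\kappa$, and define

$$\hat X_{j,s}(\mathbf p)=\frac1N\sum_{\mathbf Q\,\in\,\text{group }s\text{ of image }j}K(\mathbf p+\mathbf k_j-\mathbf Q)-1 .\tag{7}$$

For three fixed shifts $\mathbf p_s$, the triple correlation is

$$T_{jlm}=\big\langle \hat X_{j,1}(\mathbf p+\mathbf p_1)\,\hat X_{l,2}(\mathbf p+\mathbf p_2)\,\hat X_{m,3}(\mathbf p+\mathbf p_3)\big\rangle_{\mathbf p}.\tag{8}$$

Indices may repeat. We write $T^0_{jlm}$ for the same quantity with zero shifts.

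Let $\tilde w(\mathbf p)=\sum_{\mathbf r}w(\mathbf r)e^{i\mathbf p\cdot\mathbf r}$. Let $\mathbf y_s$ be independent displacements whose law is the convolution of $K$ with the blur, and put $\mathbf P_s=\mathbf p_s+\mathbf y_s$. The cloud is characterized by

$$\beta=\mathbb E\big[\tilde w(\mathbf P_1-\mathbf P_2)\,\tilde w(\mathbf P_2-\mathbf P_3)\,\tilde w(\mathbf P_3-\mathbf P_1)\big],\qquad \zeta=\max\,\mathbb E\sum_{\mathbf G\ne0}|\tilde w(\mathbf G+\mathbf P_s-\mathbf P_{s'})|.\tag{9}$$

The sum runs over the $q-1$ nonzero reciprocal vectors modulo $2\pi$. The maximum is over $s\neq s'$, with and without the shifts. Thus $\beta$ is a smoothed bispectrum of the density profile, and $\zeta$ is small if the profile populates all sublattices alike. At zero shifts $\beta$ takes a real positive value $\beta_0$.

**Result 1.** *With the expectation taken over the mask and the atoms,*

$$\mathbb E\,\big|T_{jlm}-2c_jc_lc_m\,\mathrm{Re}(\beta B_{jlm})\big|^2\le A\varepsilon^2,\qquad \varepsilon^2=\eta^2+\zeta^2+\mu+\frac1N+\frac{\kappa^2}{N^3}.\tag{10}$$

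*The same holds for $T^0_{jlm}$ with $\beta_0$ in place of $\beta$.*

The proof is in Appendix B. Here and below, $A$ denotes an absolute constant that may change from line to line.

### D. Calculation of the Chern number

Exchanging two images conjugates $B$ but leaves $\beta$ unchanged. Hence $T_{132}-T_{123}$ estimates $4c_1c_2c_3\,\mathrm{Im}\beta\;\mathrm{Im}B_{123}$. Moreover, $B_{111}=1$ and $B_{112}=|(v_1|v_2)|^2$, so correlations with repeated indices calibrate the unknown factors. For each triangle we define $\hat F\in[-\pi,\pi]$ by

$$\cos\hat F=\frac{T^0_{123}\,\big(T^0_{111}T^0_{222}T^0_{333}\big)^{1/6}}{\big(T^0_{112}T^0_{223}T^0_{331}\big)^{1/2}},\qquad \operatorname{sgn}\hat F=\chi\,\operatorname{sgn}(T_{132}-T_{123}),\tag{11}$$

where $\chi=\operatorname{sgn}\mathrm{Im}\beta$. The ratio is clipped to $[-1,1]$, and ties in the sign are broken arbitrarily. We set $\hat F=0$ if any factor under a root is not positive. The estimate $\hat C$ is the integer nearest to $\sum\hat F/2\pi$.

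**Result 2.** *Assume Eqs. (3) and (5), and let $\beta_0\ge b$ and $|\mathrm{Im}\beta|\ge b$ for some $b>0$. Then*

$$\Pr(\hat C\ne C)\le A'M^4\varepsilon^2,\tag{12}$$

*where $A'$ depends only on $\varphi$, $c_0$ and $b$.*

The proof is in Appendix C. Apart from the mesh, the only input to Eq. (11) is the bit $\chi$.

To see what Eq. (12) requires, consider a cloud on about $n=L^2$ sites with $w(\mathbf r)\propto W(\mathbf r/L)$ and $\mu=O(1/n)$. Here $W$ is any Riemann-integrable probability density with compact support and no center of inversion. Take a square kernel $K$ of side proportional to $1/L$, so that $\kappa\propto n$, a Gaussian blur of width proportional to $1/L$, and shifts $\mathbf a_s/L$. Appendix C shows that $\zeta\to0$ as $L\to\infty$, and that the $\mathbf a_s$ can be chosen so that $b$ is independent of $L$. On a fixed mesh the failure probability therefore vanishes when

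$$\eta\to0,\qquad N/n^{2/3}\to\infty.\tag{13}$$

The bit has a simple meaning. Take the shifts $(a,0,-a)/L$ along one axis and neglect the smoothing. The cumulant expansion of $\tilde w$ gives, for large $L$, $\arg\beta=m_3a^3+O(a^5)$, where $m_3$ is the third central moment of $W$ along that axis. For small $a>0$ and $m_3\neq0$, $\chi$ is the sign of the skewness of the cloud.

## III. EXAMPLES AND OPTIMALITY

### A. The Harper-Hofstadter model

Take a rational flux with denominator $q\geq2$, a $q\times1$ cell, and tunneling amplitudes $J,J'>0$. The Bloch Hamiltonian obeys $\|\partial_x\mathcal H\|\le2J$ and $\|\partial_y\mathcal H\|\le2J'$. Let the band be separated from the others by a direct gap $\Delta$. First-order perturbation theory shows that $u_{\mathbf k}$ turns at a rate of at most $\|\partial\mathcal H\|/\Delta$.

Use an $m_x\times m_y$ grid with each rectangle cut into two triangles, and compare with the state at the center of the rectangle. Condition (3) holds if

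$$\frac{2\pi}{\Delta}\Big(\frac{J}{qm_x}+\frac{J'}{m_y}\Big)+\theta<\frac\pi4.\tag{14}$$

The trapezoidal box of Ref. [12] has no center of inversion and is therefore admissible. Summing a geometric series along each of its rows gives $|\tilde w(\mathbf p)|=O\big(1/[L|\sin(p_x/2)|]\big)$, so $\zeta=O(q\ln q/L)$ for large $L$. With $\mu=O(q/n)$ we obtain

$$\varepsilon^2=\eta^2+O\Big(\frac{q^2\ln^2q}{n}+\frac1N+\frac{n^2}{N^3}\Big).\tag{15}$$

At a given cloud size, the terms that involve the atom number do not depend on the number of bands.

### B. The Haldane model and its twin

Every Hamiltonian $H(\mathbf r,\mathbf r')$ has a twin $H^*(-\mathbf r,-\mathbf r')$ with the same spectrum. Its Bloch functions are $u^*_{\mathbf k}(-\mathbf r)$, so its Chern number is $-C$. In the brick-wall Haldane model of Ref. [12] the sublattices form a checkerboard, and the twin band is simply $u_{\mathbf k}^*$. For $C\ne0$, twins lead to three limitations.

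*Ordinary images are not enough.* Consider a packet within the band, $\psi=\int_{\rm BZ}d^2k\,a(\mathbf k)e^{i\mathbf k\cdot\mathbf r}u_{\mathbf k}$. Without a mask, its momentum density at $\mathbf k+\mathbf G$ is proportional to $|a(\mathbf k)|^2|u_{\mathbf k}(\mathbf G)|^2$, where $u_{\mathbf k}(\mathbf G)$ is a Fourier coefficient. The twin has the conjugate coefficients. Packets with the same $a$ in the two bands therefore give identical images, whatever the shape of the cloud.

Now let $a$ be the Fourier transform of a wide smooth envelope $f$, centered at $\mathbf k_j$, in a gauge that is continuous there. Since $|a|^2$ concentrates at $\mathbf k_j$, both packets have the form (5) with the same $f$, with $\eta\to0$ and with $\mu=O(1/n)$. Result 2 tells them apart, whereas no algorithm applied to their unmasked images can. The sign found in Ref. [12] thus relies on the precise way in which the wall cuts the Bloch wave.

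*The bit is necessary.* The replacements $\psi(\mathbf r)\to\psi^*(-\mathbf r)$ and $\xi_{\mathbf r}\to\xi^*_{-\mathbf r}$ preserve every image and the law of the mask. They reverse both $C$ and $\chi$. The data alone therefore cannot fix the sign of $C$.

*The exponent $2/3$ is optimal.* Appendix D proves the following.

**Result 3.** *Fix a mesh that obeys Eq. (3) for the brick-wall Haldane model in a topological phase. There is a random envelope for which, with probability tending to one, $\eta,\zeta,\mu\to0$, $b$ stays bounded away from zero and $\chi$ is known. Yet if $N/n^{2/3}\to0$, every rule that decides from the images between the band and its twin has an average error probability tending to $1/2$.*

This is a worst-case statement over the preparations covered by Result 2, and it uses an envelope that is rough on the lattice scale. We do not prove it separately for each smooth envelope, and it does not apply to a known mask.

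## IV. ROBUSTNESS

### A. Number of quasimomenta

The argument of Sec. III A gives $\gamma\le h\max\|\partial\mathcal H\|/\Delta$ for any model, where $h$ is the diameter of a triangle and the maximum is over quasimomenta and directions. A lower bound on the gap therefore certifies the mesh. The number of images equals the number of vertices and does not grow with $n$.

### B. Excitations to other bands

A coherent admixture of other bands with weight $x$ corresponds to $\sin^2\theta=x$. Its phase and composition may vary arbitrarily from vertex to vertex. For every $x<1/2$, Eq. (3) holds on a fine enough mesh, and Result 2 applies.

No method can go further. In a two-band model with Chern numbers $\pm1$, an equal superposition of the bands is a state of either one with $x=1/2$.

### C. Background noise and uncondensed atoms

Suppose that a fraction $x<1$ of the counts is spread uniformly over the folded image. By Eq. (6), this replaces $\rho_j$ by $(1-x)\rho_j+x\,\mathrm{diag}\rho_j$. It multiplies $c_j$ by $1-x$ and adds at most $\sqrt\mu$ to $\eta$. Similarly, an uncondensed component whose largest mode occupation probability is $\lambda$ adds at most $\sqrt\lambda$ to $\eta$. Neither fraction has to be known, and neither has a threshold below one.

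### D. Resolution of the imaging system

Blur enters only through $\beta$, $\beta_0$ and $\zeta$. Suitable shifts exist for a Gaussian blur of any fixed width relative to the Bragg peaks (Appendix C). A wider blur can reduce $b$ and then calls for a larger cloud.

Finally, one may average the correlations over $R$ repetitions of the whole sequence, with the same preparations and a new mask each time. By Appendix B, $\varepsilon^2$ is then replaced by $(\eta+\zeta+\mu)^2+(\mu+1/N+\kappa^2/N^3)/R$. This removes the statistical error at a fixed cloud size.

## V. SUMMARY

We have shown that the signed Chern number of any isolated band follows from triple correlations of TOF images taken behind one unknown phase mask. Equation (11) replaces iterative phase retrieval, and Eq. (12) bounds the probability of a wrong integer. The method needs one calibration bit and only slightly more than $n^{2/3}$ atoms per image, and it tolerates band admixtures below one half. Each of these limits is optimal in the sense stated above.

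The price is an additional pulse, and a cloud and quasimomenta that are reproducible from shot to shot. The proofs assume independent atoms. We have not optimized the constants or performed simulations, so we make no claim about the smallest usable cloud. In particular, our thresholds hold for large clouds, whereas those of Ref. [12] refer to a lattice of 147 sites.

## APPENDIX A: EXACTNESS OF THE FHS SUM

We first show that $B_{123}\notin(-\infty,0]$ whenever $|(e|v_j)|^2>1/2$ for some unit vector $e$ and $j=1,2,3$.

The mutual angles are below $\pi/2$, so $B_{123}\ne0$. Suppose that $B_{123}<0$, and choose phases that make all three overlaps negative. The Gram matrix is then $\mathcal G=\mathbb 1-Z$, where $Z$ has zero diagonal and positive off-diagonal entries. The largest eigenvalue $\lambda$ of $Z$ lies in $(0,1]$. Write

$$\mathcal G=(1-\lambda)\mathbb 1+\lambda\mathcal G',\qquad\mathcal G'=\mathbb 1-Z/\lambda .$$

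The matrix $\mathcal G'$ is real, positive semidefinite and singular. It is therefore the Gram matrix of three unit vectors $z_j$ in a real plane, with obtuse mutual angles. These vectors cut the circle into arcs of lengths in $(\pi/2,\pi)$. After doubling the polar angles, all three arcs are shorter than $\pi$, so the origin lies in the convex hull of the doubled directions. Equivalently, $\sum_jt_jz_jz_j^{\top}=\mathbb 1/2$ for some probabilities $t_j$.

With $D=\mathrm{diag}\sqrt{t_j}$ this gives $\|D\mathcal G'D\|=1/2$. The diagonal entries then obey $t_j\le1/2$, and so $\|D\mathcal GD\|\le1/2$. On the other hand,

$$\|D\mathcal GD\|=\Big\|\sum_jt_j|v_j)(v_j|\Big\|\ge\sum_jt_j|(e|v_j)|^2>\frac12,$$

which is a contradiction.

Four vectors span at most four dimensions. By compactness, Eq. (3) therefore keeps $B_{123}$ at a distance of at least $d_\varphi>0$ from $(-\infty,0]$, where $d_\varphi$ depends only on $\varphi$.

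Every edge occurs in two triangles with opposite orientations. The overlaps on edges related by $\mathbf G$ are equal. Hence $S=\sum\arg B_{123}/2\pi$ is an integer. It is also continuous, and therefore constant, under deformations that keep the vectors of each triangle within $\varphi$ of that triangle's reference vector.

Move each $v_j$ along a shortest geodesic to $u_{\mathbf k_j}$. Next, subdivide each triangle at the midpoints of its edges, and give each midpoint the vector of one endpoint of its edge. One of the four small triangles carries the original triple in the original cyclic order, and the other three have $B>0$. Thus $S$ is unchanged. Slide the new vectors along the band to their values at the midpoints, and repeat the subdivision.

For a triangle of small diameter $h$, $\arg B_{123}$ equals the Berry flux up to $O(h^3)$. The constant $S$ therefore equals the integral (1), which proves Eq. (4).

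## APPENDIX B: MEAN AND VARIANCE OF THE TRIPLE CORRELATION

We work with finitely many sites. The bounds do not depend on their number and extend to an infinite lattice by truncation.

If position $s$ in Eq. (8) holds image $j$, define

$$\tau_s=\mathbb E_{\mathbf y}\,U\rho_jU^\dagger,\qquad U=e^{-i(\mathbf k_j+\mathbf p_s+\mathbf y)\cdot\mathbf r}.$$

This is a density matrix with diagonal at most $\mu$. Let $J_s(\mathbf p)$ be the intensity (6) for $\tau_s$, and put $X_s=J_s-1$. Given the mask, the three factors in Eq. (8) are independent and have means $X_s(\mathbf p)$. The conditional mean of $T$ is therefore $Y=\langle X_1X_2X_3\rangle$.

*Moments.* If $\sum|z_{\mathbf r}|^2=1$, the multinomial theorem gives

$$\mathbb E\Big|\sum_{\mathbf r}\xi_{\mathbf r}z_{\mathbf r}\Big|^{2m}=\sum_{|\alpha|=m}\Big(\frac{m!}{\alpha!}\Big)^2|z|^{2\alpha}\le m!\,.$$

By convexity, the $m$th moment of any intensity of the form (6) is at most $m!$. By Hölder's inequality, any product of at most six intensities or factors $|X_s|$, at arbitrary momenta, has expectation at most $A$.

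*Mean.* Let $\tau_s^\circ$ be $\tau_s$ with its diagonal removed. Each term of $X_1X_2X_3$ corresponds to three directed edges $\mathbf r\to\mathbf r'$ with $\mathbf r\ne\mathbf r'$. It survives the mask average only if as many edges enter each site as leave it. The edges must then form a directed triangle, and the dependence on $\mathbf p$ cancels. The two cyclic orders give

$$\mathbb EY=2\,\mathrm{Re}\,\mathrm{Tr}(\tau_1^\circ\tau_2^\circ\tau_3^\circ).\tag{B1}$$

Each removed diagonal has operator norm at most $\mu$, and $\|\tau_s^\circ\|_2\le\|\tau_s\|_2\le1$. Restoring the diagonals changes the trace by at most $3\mu$.

Next replace each $\rho_j$ by $c_j|\psi_j\rangle\langle\psi_j|$, whose norm is at most 2. Averaging over unitaries does not increase $\|\cdot\|_2$, so the trace changes by at most $7\eta$. It becomes $\mathbb E(g_{12}g_{23}g_{31})$, where

$$g_{12}=\sqrt{c_jc_l}\sum_{\mathbf r}w\,v_j^*v_l\,e^{i(\mathbf P_1-\mathbf P_2)\cdot\mathbf r},\qquad|g_{12}|\le2,$$

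and cyclically. The Fourier coefficients of the periodic function $v_j^*v_l$ have modulus at most one, and the constant term is $(v_j|v_l)$. Keeping only the constant terms costs at most $7\zeta$ and leaves $c_jc_lc_m\beta B_{jlm}$. Hence

$$\big|\mathbb EY-2c_jc_lc_m\mathrm{Re}(\beta B_{jlm})\big|\le6\mu+14\eta+14\zeta.\tag{B2}$$

The same calculation shows that $\beta_0$ is the trace of the cube of the density matrix $\mathbb E_{\mathbf y}\,e^{-i\mathbf y\cdot\mathbf r}|f\rangle\langle f|e^{i\mathbf y\cdot\mathbf r}$. Thus $0<\beta_0\le1$.

*Fluctuations due to the mask.* A Fourier expansion in the phases gives the Poincaré inequality $\mathrm{Var}\,Y\le\mathbb E\sum_{\mathbf r}(\partial Y/\partial\vartheta_{\mathbf r})^2$. Write $\tau_1=\sum_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|$ and $a_\alpha(\mathbf p)=\sum_{\mathbf r}\xi_{\mathbf r}\phi_\alpha(\mathbf r)e^{-i\mathbf p\cdot\mathbf r}$, so that $J_1=\sum_\alpha|a_\alpha|^2$. The factor $X_1$ contributes

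$$2\,\mathrm{Re}\Big[i\xi_{\mathbf r}\sum_\alpha\phi_\alpha(\mathbf r)\big\langle e^{-i\mathbf p\cdot\mathbf r}a_\alpha^*X_2X_3\big\rangle\Big]$$

to $\partial Y/\partial\vartheta_{\mathbf r}$. Apply the Cauchy-Schwarz inequality in $\alpha$, using $\sum_\alpha|\phi_\alpha(\mathbf r)|^2\le\mu$, and then Bessel's inequality in $\mathbf r$. The squares of these contributions sum to at most $4\mu\langle J_1X_2^2X_3^2\rangle$. The other two factors are treated in the same way, and the moment bound gives

$$\mathrm{Var}\,Y\le A\mu.\tag{B3}$$

*Shot noise.* Write the factors of Eq. (8) as $X_s+E_s$. Given the mask, the $E_s$ are independent and centered. Their covariances obey

$$|\mathbb E\,E_s(\mathbf p)E_s(\mathbf p')|\le\frac{R_s(\mathbf p,\mathbf p')+J_s(\mathbf p)J_s(\mathbf p')}N .$$

Here $R_s$ is the blurred intensity averaged against the product of the two kernels centered at the points corresponding to $\mathbf p$ and $\mathbf p'$. The total weight of that product is $K_2(\mathbf p-\mathbf p')$, where $K_2=K*K$ satisfies $\langle K_2\rangle=1$ and $K_2\le\kappa$.

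The difference $T-Y$ is a sum of seven uncorrelated terms. Consider one with $m$ noise factors. Its second moment is a double average over $\mathbf p,\mathbf p'$ of products of at most six intensities or factors $|X_s|$. After the mask average it is at most

$$AN^{-m}\big\langle(K_2+1)^m\big\rangle\le2A\,N^{-m}(\kappa+1)^{m-1}.$$

Since $\kappa\ge1$ and $2\kappa/N^2\le1/N+\kappa^2/N^3$, we find

$$\mathbb E(T-Y)^2\le A\,(1/N+\kappa^2/N^3).\tag{B4}$$

Equations (B2)–(B4) prove Result 1.

## APPENDIX C: FAILURE PROBABILITY AND CHOICE OF SHIFTS

*Proof of Result 2.* Fix a triangle and put $F=\arg B_{123}$. Let $t$ be the largest deviation of the nine correlations in Eq. (11) from their target values in Result 1. Then $\mathbb Et^2\le9A\varepsilon^2$. Below, constants $A'$ depend only on $\varphi,c_0,b$.

At the target values, the ratio in Eq. (11) equals $\mathrm{Re}B_{123}/|B_{123}|=\cos F$. The six targets under the roots lie between $2bc_0^3\cos^22\varphi$ and 2. For $t\le1/A'$ the ratio is therefore within $A't$ of $\cos F$. The arccosine is Hölder continuous with exponent $1/2$, so $\big||\hat F|-|F|\big|\le A'\sqrt t$.

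The sign of $\hat F$ can be wrong only if $4bc_0^3|\mathrm{Im}B_{123}|\le2t$. For small $t$, Appendix A then forces $\mathrm{Re}B_{123}\ge d_\varphi/2$, and hence $|F|\le A't$. In both cases

$$|\hat F-F|\le A'\sqrt t .$$

After increasing $A'$, this also holds for larger $t$, because $|\hat F-F|\le2\pi$. Thus $\mathbb E|\hat F-F|^4\le A'\varepsilon^2$.

By Eq. (4), $\hat C\ne C$ requires $|\sum(\hat F-F)|\ge\pi$. Minkowski's inequality in $L^4$ and Markov's inequality give Eq. (12). No independence between triangles is needed.

*Large clouds.* In the scaling of Sec. II D, the sum of $w\,e^{i\mathbf a\cdot\mathbf r/L}$ over each sublattice is a Riemann sum. It converges to $\tilde W(\mathbf a)/q$, where $\tilde W$ is the Fourier transform of $W$. Hence $\tilde w(\mathbf a/L)\to\tilde W(\mathbf a)$, while $\tilde w(\mathbf G+\mathbf a/L)\to0$ for $\mathbf G\ne0$. By dominated convergence, $\zeta\to0$ and $\beta,\beta_0$ converge. The limit of $\beta_0$ is positive, being the trace of the cube of a density matrix on $L^2(\mathbb R^2)$.

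The limit of $\beta$ is the Fourier transform, at $(\mathbf a_1-\mathbf a_3,\mathbf a_2-\mathbf a_3)$, of

$$\Phi(\mathbf d_1)\Phi(\mathbf d_2)\Phi(\mathbf d_1+\mathbf d_2)\int d^2x\,W(\mathbf x+\mathbf d_1)W(\mathbf x)W(\mathbf x-\mathbf d_2).\tag{C1}$$

Here $\Phi$ is the characteristic function of $L\mathbf y$. It is real, even and nonzero almost everywhere, for any width of the Gaussian blur.

Suppose that the limit of $\beta$ is real for all shifts. Then (C1) is even in $(\mathbf d_1,\mathbf d_2)$, and so is the integral alone. Therefore $\tilde W(\mathbf a)\tilde W(\mathbf a')\tilde W(-\mathbf a-\mathbf a')$ is real for all $\mathbf a,\mathbf a'$. As in the standard bispectrum argument, the phase of $\tilde W$ is then additive near zero, and hence equal to some $\mathbf a\cdot\mathbf x_0$. By analyticity, $\tilde W(\mathbf a)e^{-i\mathbf a\cdot\mathbf x_0}$ is real everywhere, so $\mathbf x_0$ is a center of inversion of $W$.

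For an asymmetric $W$, the limit of $\mathrm{Im}\beta$ is thus a nonzero analytic function of the shifts. Almost every choice of shifts gives $b>0$ independent of $L$.

## APPENDIX D: LOWER BOUND ON THE NUMBER OF ATOMS

Constants $A''$ in this appendix may depend on $W$. Take a smooth, compactly supported, asymmetric $W$, a normalized profile $w_0\propto W(\mathbf r/L)$, and independent standard complex Gaussians $g_{\mathbf r}$. Put $f\propto|g|\sqrt{w_0}$ and $\xi=g/|g|$. Then $\xi$ is an ideal mask, independent of $f$.

Prepare the normalized states $\psi_j$ with $v_j=u_{\mathbf k_j}$ under hypothesis $+$, and with $v_j=u^*_{\mathbf k_j}$ under hypothesis $-$. For each $\mathbf p$, the sum $\sum w_0|g|^2e^{i\mathbf p\cdot\mathbf r}$ has mean $\tilde w_0(\mathbf p)$ and variance $O(1/n)$. Thus, in probability, $\eta,\zeta\to0$ and $\beta,\beta_0$ tend to their values for $W$. Also $\mu=O(\ln n/n)$. This verifies the first part of Result 3.

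Extra atoms and perfect resolution can only help, so we omit the blur and let $N\to\infty$. Replace image $j$ by a Poisson process of intensity $6N|a_j(\mathbf p)|^2$, where

$$a_j(\mathbf p)=\sum_{\mathbf r}g_{\mathbf r}\sqrt{w_0}\,v_j\,e^{-i\mathbf p\cdot\mathbf r}.$$

With probability tending to one, this supplies at least $3N$ atoms per image. Keeping $3N$ of them reproduces the original experiment. It therefore suffices to compare the laws $\mathcal P_\pm$ of the Poisson data.

Write $x=(j,\mathbf p)$. Let $dx$ be $6N$ times the normalized measure on each image, and let $\mathcal N$ be its total mass. With $\boldsymbol\delta=\mathbf p'-\mathbf p$ and $\boldsymbol\Pi=(\pi,\pi)$, the field covariance under hypothesis $+$ is

$$\Gamma_+(x,x')=\mathbb E\,a_j(\mathbf p)a_l^*(\mathbf p')=b_0\,\tilde w_0(\boldsymbol\delta)+b_1\,\tilde w_0(\boldsymbol\delta+\boldsymbol\Pi).$$

Here $b_0,b_1$ are the Fourier coefficients of $v_jv_l^*$, of modulus at most one. In $\Gamma_-$ they are conjugated. Poisson summation gives $|\tilde w_0(\boldsymbol\delta)|\le A''(1+L|\boldsymbol\delta|)^{-3}$, with distance measured on the torus. Hence

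$$|\Gamma_\pm|\le2,\qquad\int|\Gamma_\pm(x,x')|\,dx'\le A''\mathcal N/n.\tag{D1}$$

The data form a permanental process [21]. For a test function $0\le z\le1$, Gaussian integration gives its generating functional as $\mathbb E\prod_{\rm atoms}z(x)=1/\det[\mathbb 1+\Gamma(1-z)]$. For small $\mathcal N/n$, the logarithm is the convergent series

$$\sum_{m\ge1}\frac1m\int\Gamma(x_1,x_2)\cdots\Gamma(x_m,x_1)\prod_{i=1}^m\big[z(x_i)-1\big]\,dx_1\cdots dx_m.\tag{D2}$$

Complex measures on finite point configurations form a commutative Banach algebra under the total variation norm. The product $*$ is superposition of configurations, and it multiplies generating functionals. The expression $\prod_i[z(x_i)-1]$ is the generating functional of a measure of norm at most $2^m$. Thus (D2) defines measures $\Lambda_\pm$ with $\mathcal P_\pm=\exp_*\Lambda_\pm$. It follows that

$$\mathcal P_+=\mathcal P_-*\exp_*(\Lambda_+-\Lambda_-),\qquad\|\mathcal P_+-\mathcal P_-\|\le e^{\|\Lambda_+-\Lambda_-\|}-1.$$

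We compare the two series order by order.

1. The terms $m=1$ agree, because $b_0$ and $b_1$ are real for $j=l$.
2. For $m=2$ we have $\big||\Gamma_+|^2-|\Gamma_-|^2\big|\le4|\tilde w_0(\boldsymbol\delta)\tilde w_0(\boldsymbol\delta+\boldsymbol\Pi)|$. At every $\boldsymbol\delta$, one of the two factors is $O(L^{-3})$, while $\langle|\tilde w_0|\rangle=O(1/n)$. This order contributes at most $A''\mathcal N^2/n^2$.
3. By Eq. (D1), each order $m\ge3$ has norm at most $2^{m+1}\mathcal N(A''\mathcal N/n)^{m-1}$. For small $\mathcal N/n$, these sum to at most $A''\mathcal N^3/n^2$.

We conclude that

$$\|\mathcal P_+-\mathcal P_-\|\le\exp\big(A''\mathcal N^3/n^2\big)-1.$$

On a fixed mesh $\mathcal N$ is proportional to $N$, so this distance vanishes when $N/n^{2/3}\to0$. Every decision rule then has an average error probability tending to $1/2$, which proves Result 3.
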